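# Optimal Separation of Variables in the SL(n) Gaudin Magnet with Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical BC-type Gaudin magnet with $N\ge5$ sites is separated for every $n$ and every involution of $\mathrm{sl}(n)$. For inner involutions the separated variables are single-valued. For the orthogonal and symplectic involutions they must be multivalued, and we find the least possible number of branches, an explicit power of 2. The lower bound holds for all algebraic separations, whether or not they come from the $L$-matrix.

## 1 Introduction

An integrable system is solved most explicitly when its variables separate. One then has canonical pairs $(x_i,y_i)$, each tied to the integrals of motion $H$ by one relation $\Phi_i(x_i,y_i;H)=0$ [1].

Let us recall the ordinary Gaudin magnet, with $L(u)=\sum_j S_j/(u-z_j)$. The poles of a normalized eigenvector of $L(u)$ form a divisor on the spectral curve, and their coordinates are separated variables for every $n$ [2]. As an unordered set they are single-valued on the phase space. The reason is that the Liouville tori are Jacobians.

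Hikami [3] introduced a boundary by placing a reflected spin at each point $-z_j$. He defined the model for SL($n$) and separated it for $n=2$. The reflection was later replaced by a general automorphism [4], and separation for non-skew-symmetric $r$-matrices was studied in [5].

For an outer involution the tori of such systems are Prym varieties [6]. For Prym systems the usual construction gives no natural separating coordinates [7], and the known substitutes are in general multivalued. The Abel–Prym map of an unramified cover has degree $2^d$ in dimension $d$ [8], the Clebsch top has a separation with eight preimages [9], and inversion formulas are known in the presence of a second involution [10]. These results concern particular constructions and leave open whether other variables do better.

In this paper we answer this question for the BC-type magnet. Section 2 defines the model and states the theorem. Section 3 constructs the variables by adapting the methods of [2, 8]. The main new result is that nothing does better. Section 4 prepares its proof by studying the monodromy of the tori, and section 5 completes it. Section 6 contains a discussion.

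## 2 Gaudin Magnet with Boundary

Up to conjugation, an involution $\sigma$ of $\mathrm{sl}(n)$ is of one of three types:

- **I.** $\sigma S=\tau S\tau$, where $\tau=\mathrm{diag}(1^{n_+},(-1)^{n_-})$, $n_-\ge1$ and $m=n_+-n_-\ge0$.
- **O.** $\sigma S=-S^T$, with $n\ge3$.
- **S.** $\sigma S=-J^{-1}S^TJ$, with $J$ antisymmetric and $n\ge4$ even.

The reflection of [3] is of type I with $m\le1$.

We work over $\mathbb C$ and assume $N\ge5$. Each spin $S_j$ moves on an arbitrary adjoint orbit with $n$ distinct eigenvalues, with bracket $\{S^{ab},S^{cd}\}=\delta^{bc}S^{ad}-\delta^{da}S^{cb}$. The numbers $z_j^2$ are distinct and nonzero, and
$$
L(u)=\sum_{j=1}^N\Big(\frac{S_j}{u-z_j}+\frac{\sigma S_j}{u+z_j}\Big).\tag{2.1}
$$
The matrix $M=\sum_j(S_j+\sigma S_j)$ generates the symmetry group $K$ fixed by $\sigma$. Fix $\mu\in\mathrm{Lie}\,K$ with $n$ distinct eigenvalues, impose $M=\mu$, and divide by the centralizer of $\mu$. The reduced space has a symplectic form $\omega$ and dimension $2d$, where $d$ is given in the table below.

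Put $f(u)=\prod_j(u^2-z_j^2)$, $A(u)=f(u)L(u)$ and
$$
\Phi(u,y)=\det(y-A(u))=y^n+\sum_{l=2}^n a_l(u)y^{n-l},\qquad \lambda=y/f(u).
$$
The Gaudin hamiltonians are affine functions of $a_2$. The polynomial $\Phi$ obeys three constraints.

1. We have $\deg a_l\le l(2N-1)$. The coefficient of $u^{l(2N-1)}$ is fixed by $\mu$, and $a_l(\pm z_j)$ is fixed by the orbits.
2. The curve $\Phi=0$ is invariant under $\iota(u,y)=(-u,-y)$ in type I, and under $\iota(u,y)=(-u,y)$ in types O and S.
3. In type I the diagonal blocks of $A$ are odd in $u$, so $u^{l-2n_-}$ divides $a_l$ for $l>2n_-$. In type S the matrix $J(y-A(0))$ is antisymmetric, so $\Phi(0,y)$ is a square.

These polynomials form an affine space $B$ of dimension $d$. In types O and S, once $\Phi(0,y)$ is fixed, the free part of $a_l$ is
$$
u^2f(u)\,b_l(u^2),\qquad\text{where $b_l$ has }(l-1)N-\lfloor l/2\rfloor-1\text{ coefficients}.\tag{2.2}
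$$

We complete the curve in the total space of $\mathcal O(2N-1)$. By Bertini's theorem and the form of $\Phi$ at $u=0$, the general curve is irreducible and has only the singularities in the table. They are ordinary, with branches transverse to $u=0$. Let $C$ be its normalization, $g$ its genus, and $\nu:C\to C'=C/\iota$ the quotient.

| type | $\tfrac12Nn(n-1)-d$ | singularities, all over $u=0$ | fixed points of $\iota$ on $C$ |
|---|---|---|---|
| I | $\tfrac12(n_+^2+n_-^2+n-2)$ | an $m$-fold point if $m\ge2$ | $2n_+$ |
| O | $\lfloor n^2/4\rfloor$ | none | $2\lceil n/2\rceil$ |
| S | $n(n+2)/4$ | $n/2$ nodes | $0$ |

The map $u:C\to\mathbb P^1$ is unramified over $0,\pm z_j,\infty$. Every other fibre has at most one ramification point, and it is simple. Indeed, the values $a_l(u)$ are free there, and worse polynomials in $y$ have codimension two.

Let $B^\circ$ be the open set of such $\Phi$, and $H:\mathcal M\to B^\circ$ the part of the reduced space above it. The arithmetic genus is $\frac12(n-1)(n(2N-1)-2)$. The Riemann–Hurwitz formula then gives $g(C')=d$ in type I, and $g-g(C')=d$ in types O and S.

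**Definition.** A *separation of variables* consists of an irreducible variety $Z$, a dominant generically finite map $Z\to\mathcal M$, and rational maps $p_1,\dots,p_d$ from $Z$ to a smooth surface $\Sigma$ with a rational 2-form $\eta$. The surface need not be connected. We require:

- $\omega=\sum_i p_i^*\eta$;
- the image of each map $(p_i,H)$ in $\Sigma\times B$ has dimension at most $d+1$.

The *number of branches* is the number of different unordered sets $\{p_1,\dots,p_d\}$ above a general point of $\mathcal M$. The separation is *faithful* if this set and $H$ determine the general point.

For $\Sigma=\mathbb C^2$ this describes arbitrary algebraic canonical pairs with relations $\Phi_i(x_i,y_i;H)=0$. Other surfaces allow trigonometric or elliptic variables. Put
$$
e=d-\lfloor (n-1)/2\rfloor\ \text{ in type O},\qquad e=d\ \text{ in type S}.
$$
In both types $e\ge12$.

**Theorem.** *Let $N\ge5$.*

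*(a) In type I there is a faithful separation with one branch.*

*(b) In types O and S the least number of branches of a separation is $2^e$.*

*(c) In types O and S the least number of branches of a faithful separation is $2^{2d-e}$.*

*All these values are attained by points of the spectral curve, or of its quotient in type I.*

We first describe the tori, following the method of [6]. Let $F$ be the divisor of $C$ over $u=\infty$, and $Q$ one of its points. These points are labelled by the eigenvalues of $\mu$. Let $P$ be the Prym variety of $\nu$.

**Lemma 1.** *The fibre of $H$ is the dense open subset $h^0(\mathcal L)=0$ of*
$$
\mathcal P=D_0+\nu^*\mathrm{Pic}^d(C')\ \ \text{(type I)},\qquad \mathcal P=D_0+P\ \ \text{(types O, S)}
$$
*in $\mathrm{Pic}^{g-1}(C)$. The divisor $D_0$ is single-valued on $B^\circ$ and lies over $u=0,\infty$.*

*Proof.* Conjugacy classes of polynomial matrices of degree at most $2N-1$ with characteristic polynomial $\Phi$ correspond to rank-one torsion-free sheaves $\mathcal L$ with $h^0=h^1=0$ [11]. The matrix is multiplication by $y$ on $H^0(\mathcal L(F))$, and $\mathcal L(F)$ is dual to the eigenvector bundle.

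At a singular point $(0,y_0)$ of multiplicity $k$, the eigenvalue $y_0$ of $A(0)$ has a $k$-dimensional eigenspace. This follows from $\mathrm{rank}\,A(0)\le2n_-$ in type I, and from antisymmetry in type S. So $(y-y_0)/u$ acts on $\mathcal L$, which is therefore a line bundle on $C$. It remains to express the symmetry of $A$, since (2.1) then follows by partial fractions.

*Type I.* The identity $\tau A(u)\tau=-A(-u)$ lifts $\iota$ to $\mathcal L(F)$. The sign of the lift at a fixed point is the eigenvalue of $\tau$ on the eigenvector. Over $\infty$ these signs are prescribed by $\mu$. At the $m$ fixed points over $0$ they are all $+$. Bundles of degree $g-1$ with these signs form a torsor of the stated form.

Conversely, take a bundle in this torsor. Passing from $\mathcal L(F)$ to $\mathcal L$ reverses the signs over $\infty$, so the signs of $\mathcal L$ add up to zero. By the holomorphic Lefschetz formula, both summands of $\nu_*\mathcal L$ have Euler characteristic zero. Hence $h^0=0$ for general $\mathcal L$. Evaluation over $\infty$ shows that the resulting involution and matrix $M$ are jointly conjugate to $(\tau,\mu)$.

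*Types O and S.* The matrices $A(-u)$ and $A(u)^T$ are conjugate exactly when there is an isomorphism $\phi:\mathcal L\otimes\iota^*\mathcal L\to K_C$. The intertwining bilinear form is unique up to a scalar, and equals
$$
(s,t)\mapsto \mathrm{Tr}_{C/\mathbb P^1}\,\phi(s\otimes\iota^*t)\,/\,\mathrm du,\qquad s,t\in H^0(\mathcal L(F)).
$$
It is symmetric if the differentials $\phi(s\otimes\iota^*s)$ are odd under $\iota$, and antisymmetric if they are even.

The differentials $\mathrm du/\Phi_y$ in type O and $u\,\mathrm du/\Phi_y$ in type S have the required parity. Their divisors are multiples of $F$, and even multiples when $n$ is odd. They can therefore be written $D_0+\iota D_0$ with $D_0$ over $\infty$. The condition on $\mathcal L$ becomes $\mathrm{Nm}(\mathcal L-D_0)=0$.

In type O this locus is a translate of $P$. In type S it consists of two translates, distinguished by the parity of $h^0$ and exchanged by adding $Q-\iota Q$ [12]. We take $D_0$ in the even one. Finally, adding $x-\iota x$ for general $x\in C$ lowers a positive $h^0$ by one. So $h^0=0$ on a dense open subset of $\mathcal P$. ∎

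## 3 Separation of Variables

The form $\mathrm du\wedge\mathrm d\lambda$ is holomorphic on the total space of the family of curves $C$, because the polar parts of $\lambda\,\mathrm du$ are constant. For a family of divisors $D=\sum k_i(u_i,\lambda_i)$, put
$$
[D]=\sum k_i\,\mathrm du_i\wedge\mathrm d\lambda_i .
$$
This 2-form depends only on the linear equivalence class of $D$, by Mumford's argument [13]. A family of rational functions maps the total space finitely onto $\mathbb P^1\times(\text{parameters})$. The trace of $\mathrm du\wedge\mathrm d\lambda$ is holomorphic there, so it is pulled back from the parameter space. Its restrictions to $0$ and $\infty$ therefore agree.

Divisors over constant values of $u$ have $[D]=0$. This covers $F$, $Q$, $D_0$ and $K_C=\mathrm{div}(\mathrm du/\Phi_y)$. In types O and S we also have $[\iota D]=-[D]$.

**Lemma 2.** $\omega=\frac12[\mathcal L]$.

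*Proof.* We use the residue method of [14]. Work locally on $\{M=\mu\}$, and let $\delta$ be the exterior derivative at fixed $u$. Let $\psi$ be the eigenvector of $L$ normalized by a general constant covector. Let $\chi$ be the left eigenvector with $\chi\psi=1$. The differential $\lambda(\chi\,\delta\psi)\,\mathrm du$ on $C$ can have poles at four kinds of points.

- Over $u=\pm z_j$, the residues add up to $\sum_a s_a\chi_a\delta\psi_a$, where $s_a$ are the eigenvalues of $S_j$ or $\sigma S_j$. This is a potential for the symplectic form of the $j$-th orbit.
- Over $\infty$ there is no pole, since $\psi$ tends to a constant eigenvector of $\mu$.
- At a pole $(u_i,\lambda_i)$ of $\psi$, the residue is $\lambda_i\delta u_i$.
- At a ramification point $(u_b,\lambda_b)$, put $\xi^2=u-u_b$. The identities $\chi(\xi)\psi(\xi)=1$ and $\chi(\xi)\psi(-\xi)=0$ give $\chi\,\partial_\xi\psi=1/(2\xi)+O(1)$. Since $\delta\xi=-\delta u_b/(2\xi)$, the residue is $-\frac12\lambda_b\delta u_b$.

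Applying $\delta$ to the residue theorem gives $2\omega=[\mathcal L(F)]-\frac12[K_C+2F]=[\mathcal L]$. ∎

In particular the fibres of $H$ are Lagrangian, and $\omega$ extends holomorphically to the family of compact tori $\mathcal P$.

**Inner case.** By Jacobi inversion, a general $\mathcal L\in\mathcal P$ equals $D_0+\nu^*D$ for a unique effective divisor $D$ of degree $d$ on $C'$. Use the coordinates $w=u^2$ and $\rho=\lambda/(2u)$ on $C'$. Lemma 2 gives
$$
\omega=\sum_{i=1}^d\mathrm dw_i\wedge\mathrm d\rho_i .
$$
Each point of $D$ satisfies the equation of $C'$. This proves (a).

**Outer case.** From now on $\sigma$ is of type O or S. Put
$$
\Lambda=\ker(1+\iota)\subset H_1(C,\mathbb Z),\qquad V=(1-\iota)H_1(C,\mathbb Z),\qquad\langle x,x'\rangle=\tfrac12\,x\cdot x' .
$$
Then $\Lambda=H_1(\mathcal P,\mathbb Z)$. The standard homology basis of a double cover gives orthogonal decompositions
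$$
\Lambda=\Lambda_1\oplus\Lambda_2,\qquad V=\Lambda_1\oplus2\Lambda_2 .\tag{3.1}
$$
Here $\Lambda_1$ has rank $2e$ and is unimodular for $\langle\,,\rangle$, while $\Lambda_2$ has rank $2(d-e)$ and is unimodular for $2\langle\,,\rangle$. Thus $\Lambda$ and $V$ are dual under $\langle\,,\rangle$. Writing $\mathrm{Pf}$ for the absolute Pfaffian of $\langle\,,\rangle$, we have
$$
2^d\,\mathrm{Pf}(\Lambda)=2^e,\qquad 2^d\,\mathrm{Pf}(V)=2^{2d-e}.\tag{3.2}
$$

We need one degree formula. Let curves $X_j$ map to a $d$-dimensional abelian variety. Suppose that their cup products induce the forms $c_j\langle\,,\rangle$ on its first integral cohomology $\Omega$. If $\sum d_j=d$, the sum map from $\prod_j\mathrm{Sym}^{d_j}X_j$ has degree
$$
\frac{d!}{\prod_j d_j!}\,\prod_j c_j^{d_j}\;\mathrm{Pf}(\Omega).\tag{3.3}
$$
This follows by integrating the product of a basis of $\Omega$ over $\prod_jX_j^{d_j}$.

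The first separation attaches to $\mathcal L$ the effective divisors $D$ of degree $d$ on $C$ such that
$$
D-\mathcal L+(g-1-d)Q\in\nu^*\mathrm{Jac}(C').\tag{3.4}
$$
The class in (3.4) is $\iota$-invariant, so its 2-form vanishes. Hence
$$
\omega=\tfrac12\sum_{i=1}^d\mathrm du_i\wedge\mathrm d\lambda_i,\qquad \Phi\big(u_i,f(u_i)\lambda_i\big)=0 .
$$
The torus $\mathcal P$ maps finitely onto the quotient of $\mathrm{Pic}^{g-1}(C)$ by $\nu^*\mathrm{Jac}(C')$. The first cohomology of this quotient is $\Lambda$, with the intersection form $2\langle\,,\rangle$. By (3.2) and (3.3), a general $\mathcal L$ has $2^e$ solutions $D$.

The second separation solves
$$
\mathcal L=D_0+D-\iota D .\tag{3.5}
$$
In type S we add $Q-\iota Q$ to $D_0$ if $d$ is odd. Now $\omega=\sum\mathrm du_i\wedge\mathrm d\lambda_i$, and the separation is faithful. The map $x\mapsto x-\iota x$ identifies $H^1(P,\mathbb Z)$ with $V$, again with the form $2\langle\,,\rangle$. So there are $2^{2d-e}$ solutions.

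Taking for $Z$ a dominating component of either correspondence, with its points ordered, gives the upper bounds in (b) and (c).

## 4 Monodromy of the Tori

For $v\in V$, let $T_vx=x+\langle x,v\rangle v$.

**Lemma 3.** *There is a set $\Delta\subset V$ with the following properties. Let $\Gamma$ be the group generated by the $T_v$ with $v\in\Delta$.*

1. *The monodromy group of $\Lambda$ over any nonempty Zariski open subset of $B^\circ$ contains $\Gamma$.*
2. *$\Delta$ spans $V$ and is a single $\Gamma$-orbit.*
3. *$\Delta$ contains six vectors whose intersection diagram is $E_6$.*

*Proof.* Fix a general value of $\Phi(0,y)$, and let $B_0$ be the resulting family (2.2). Put $w=u^2$ and $U=\{(w,y):w\ne0,z_j^2\}$. The directions of $B_0$ include $wf$ times $1$, $w$ and $y$. So the members of $B_0$ are hyperplane sections of an embedding of $U$.

Since $N\ge5$, we may prescribe the 2-jet of $a_2$ and the 4-jets of $a_3,\dots,a_n$ at a point $w_0\ne0,z_j^2$. Arrange that $\Phi\equiv(y-y_0)^3h(y)$ modulo $(w-w_0)^3$, with $h(y_0)\ne0$. Then adjust $a_n$ so that $\Phi(w,y_0)=(w-w_0)^4+\cdots$. This member has an $E_6$ singularity, which the directions above morsify.

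The members singular in $U$ thus form an irreducible hypersurface, the dual variety. Its general point is a curve with one node in $U$, and its vanishing cycles are conjugate up to sign [15]. Each of them lifts to disjoint cycles $\gamma,\iota\gamma$ on $C$. With the appropriate orientation convention, the two Dehn twists act on $\Lambda$ by $T_v$, where $v=\gamma-\iota\gamma$. Let $\Delta$ consist of all these vectors $\pm v$. Properties 1 and 3 follow.

The only other degenerations in $B_0$ occur in type S, when $\Phi_w$ vanishes at a node $(0,y_i)$. Substitute $y=y_i+us$ there. Generically one finds a Morse critical point at $u=s=0$, where $\iota$ acts by $(u,s)\mapsto(-u,-s)$. Its vanishing cycle is $\iota$-invariant, so it acts trivially on $\Lambda$. Hence $\Delta$ is one $\Gamma$-orbit up to sign. The sign is removed by $(T_vT_{v'})^3v=-v$, valid when $\langle v,v'\rangle=1$.

To see that $\Delta$ spans $V$, take the pencil $\Phi+t\,u^2f(u)$ with $\Phi\in B_0$ general. Its total space $\mathcal X$, with the constant nodes resolved, is a proper Lefschetz fibration over $\mathbb C$. So $H_1(\mathcal X,\mathbb Z)$ is $H_1(C,\mathbb Z)$ modulo the vanishing cycles.

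Solving for $t$ shows that $\mathcal X$ contains $\{u\ne0,\pm z_j,\infty\}\times\mathbb C_y$ as a dense open set. The first homology of this set is generated by loops around the deleted values of $u$. These loops bound discs in a fibre $C$, which is unramified there. Hence $H_1(\mathcal X,\mathbb Z)=0$, and the vanishing cycles generate $H_1(C,\mathbb Z)$. Applying $1-\iota$ kills the invariant ones and sends the others into $\Delta$. ∎

Thus $(V,\Delta)$ is a skew-symmetric vanishing lattice containing $E_6$. Janssen's theorems [16], applied to Hitchin fibrations in [17], give two facts.

- **(J1)** $\Gamma$ contains every automorphism of $(V,\langle\,,\rangle)$ that acts trivially on $\Lambda/2V$. In particular it has finite index in $\mathrm{Sp}(V)$, and it maps onto $\mathrm{Sp}(V/\ell V)$ for every odd prime $\ell$.
- **(J2)** There is a quadratic function $\kappa$ on $V/2V$, with polar form $\langle\,,\rangle$, such that every vector with $\kappa=1$ outside the radical is the reduction of an element of $\Delta$.

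The next lemma shows that most lattices have large orbits.

**Lemma 4.** *Let $\Omega\subset\Lambda\otimes\mathbb Q$ be a lattice, scaled so that $\langle\Omega,V\rangle=\mathbb Z$. Then either $V\subset\Omega\subset\Lambda$, or the $\Gamma$-orbit of $\Omega$ has at least $2^e$ elements.*

*Proof.* The scaling gives $\Omega\subset\Lambda$. Suppose $V\not\subset\Omega$. Choose a prime $\ell$ such that the image $U_1$ of $\Omega\cap V$ in $V/\ell V$ is proper. Put
$$
U_2=\{v\in V/\ell V:\langle\Omega,v\rangle\equiv0\bmod\ell\}.
$$
This subspace is also proper, and $\langle U_1,U_2\rangle=0$. Let $R$ be the radical of $V/\ell V$, and $\bar V=(V/\ell V)/R$.

*Case 1: $U_1$ or $U_2$ has a proper nonzero image in $\bar V$.* This always happens for odd $\ell$. Indeed, then $R=0$, and $U_2=0$ would force $\Omega\otimes\mathbb Z_\ell=V\otimes\mathbb Z_\ell$.

By (J1) and (J2), the image of $\Gamma$ on $\bar V$ contains $\mathrm{Sp}_{2d}(\ell)$ for odd $\ell$, and one of the simple orthogonal groups $\Omega^\pm_{2e}(2)$ for $\ell=2$. These groups act irreducibly. For $e\ge4$, their proper subgroups have index greater than $2^e$ [18]. So the subspace, and hence $\Omega$, has more than $2^e$ conjugates.

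*Case 2: $\ell=2$, and each image is zero or all of $\bar V$.* By orthogonality, one of $U_1,U_2$ lies in $R$. Choose a nonzero linear form $\varphi$ on $V/2V$ that vanishes on the other.

The Gauss sums of $\kappa$ and $\kappa+\varphi$ are at most $2^{-e}|V/2V|$ in absolute value. Hence the set $\{\kappa=\varphi=1\}$ meets at least $2^{2e-2}-2^{e-1}-1>2^e$ nonzero cosets of $R$. By (J2) we obtain more than $2^e$ elements of $\Delta$ whose reductions are distinct modulo $R$ and lie in neither $U_1$ nor $U_2$.

Let $v,v'$ be among these elements, with $T_v\Omega=T_{v'}\Omega$. For $x\in\Omega$,
$$
T_{v'}^{-1}T_vx-x=\langle x,v\rangle v-\langle T_vx,v'\rangle v'\in\Omega\cap V .
$$
Since $v,v'\notin U_1$, the two coefficients have the same parity. Some $x$ makes $\langle x,v\rangle$ odd, and this gives $v-v'\in U_1$. If $\langle x,v\rangle$ is even, then so is $\langle x,v'\rangle$. The converse holds by symmetry, so $v-v'\in U_2$. Thus $v-v'\in U_1\cap U_2\subset R$, and $v=v'$. The lattices $T_v\Omega$ are therefore distinct. ∎

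## 5 Least Number of Branches

We identify $H^1(\mathcal P,\mathbb Q)$ with $\Lambda\otimes\mathbb Q$ through $\langle\,,\rangle$.

We use the following consequence of the theorems of Mumford, Beauville and Shokurov [12, 19]. Consider a connected double cover of a smooth curve of genus at least 8, with zero or two branch points. Suppose that its principally polarized Prym variety is a product of Jacobians. Then the base curve has either a map of degree 2 to a curve of genus at most 1, or a map of degree 3 to $\mathbb P^1$ taking equal values at the branch points, if there are any. The ramified case is Beauville's Theorem 4.10, applied after gluing the two branch points.

**Lemma 5.** *Let $V\subset\Omega\subset\Lambda$. Let $X$ be a family of smooth curves over a finite cover of an open subset of $B^\circ$. Suppose that a morphism of variations of Hodge structure $\Omega\to H^1(X,\mathbb Z)$ pulls the cup product back to $c\langle\,,\rangle$, with $c>0$. Then $c\ge2$.*

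*Proof.* The form $\langle\,,\rangle$ takes the value 1 on $V$, so $c$ is an integer. Suppose $c=1$.

In type S we have $\Omega=\Lambda$, which is unimodular. So $P$ splits off $\mathrm{Jac}(X)$ as a principally polarized factor, and is a Jacobian.

In type O, let $\Phi$ approach a general $\Phi_1\in B$ for which $\Phi_1(0,y)$ has $\lceil n/2\rceil-1$ double roots. The limit curve has nodes at these roots. Its normalization $C_1$ is a double cover of a smooth curve $C_1'$ of genus $e$, with two branch points.

Let $\mathcal W$ be the span of the vanishing cycles, so that $\mathcal W^\perp/\mathcal W=H_1(C_1,\mathbb Z)$. The image of $\Lambda\cap\mathcal W^\perp$ is anti-invariant. The image of $V\cap\mathcal W^\perp$ contains $(1-\iota)H_1(C_1,\mathbb Z)$, which is the whole anti-invariant lattice because there are only two branch points. So the weight-one part of the limit of $\Omega$ is the principally polarized Prym lattice of $C_1\to C_1'$.

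After base change, $X$ has a semistable limit. The weight-one part of $\Omega$ maps isometrically into the first cohomology of the normalized limit. Being unimodular, it splits off. By the unique decomposition of principally polarized abelian varieties, the Prym variety of $C_1\to C_1'$ is a product of Jacobians.

Both conclusions contradict the quoted result. The base curve, $C'$ or $C_1'$, has genus greater than $2n$ and carries the function $w$ of degree $n$. The monodromy of $u$ on the double cover is transitive and generated by transpositions. Hence the monodromy of $w$ is the full symmetric group, and $w$ has no nontrivial factorization.

The Castelnuovo–Severi inequality now excludes maps of degree 2 to curves of genus at most 1. It also excludes maps of degree 3 to $\mathbb P^1$, except for $w$ itself when $n=3$. In that case the branch points lie over $w=0$ and $w=\infty$, so $w$ separates them. ∎

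We now prove the lower bounds. Take any separation, and let $\bar Z$ be the image of $Z$ in $\mathcal M\times\mathrm{Sym}^d\Sigma$. The number of branches is the degree of $\bar Z$ over $\mathcal M$. Fix a general $\Phi$ and a component $W$ of the fibre of $Z$ over $\Phi$.

**Step 1. The separated curves carry the holomorphic forms of the torus.** Since $\omega$ is nondegenerate, $(p_1,\dots,p_d)$ is generically finite. Each $p_i(W)$ has dimension at most one. So each is a curve, and $W$ dominates their product.

Let $X_1,\dots,X_k$ be smooth projective models of the distinct curves among them, occurring $d_1,\dots,d_k$ times. Put $Y=\prod_j\mathrm{Sym}^{d_j}X_j$. Let $\widetilde W$ be a smooth projective model of the image of $W$ in $\bar Z$. It maps generically finitely onto both $\mathcal P$ and $Y$.

Contract $\omega$ with a lift of $\xi\in T_\Phi B$ and restrict to the fibre. By Lemma 2, this identifies $T_\Phi B$ with the space of holomorphic 1-forms on $\mathcal P$.

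Do the same with $\eta$ on the image of $(p_i,H)$ in $\Sigma\times B$. This gives a rational 1-form on the curve $p_i(W)$, independent of the lift. For general $\Phi$, equal curves belong to the same hypersurface of $\Sigma\times B$, and so receive the same form.

The identity $\omega=\sum p_i^*\eta$ therefore says that each holomorphic 1-form on $\mathcal P$ agrees on $\widetilde W$ with a rational 1-form on $Y$. Taking the trace to $Y$ shows that the latter is holomorphic.

**Step 2. Each component has large degree in terms of a lattice.** Let $\Lambda'$ be the group of periods of these forms on $Y$. Their periods on $\widetilde W$ have finite index in both $\Lambda$ and $\Lambda'$. So $P'=\mathbb C^d/\Lambda'$ is isogenous to $P$. The Abel map $Y\to P'$ is dominant, and it is surjective on $H_1$.

The pullback to $Y$ of the cover $\mathbb C^d/(\Lambda\cap\Lambda')\to P'$ is therefore irreducible, and $\widetilde W$ dominates it. Consequently
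$$
\deg(\widetilde W\to\mathcal P)\ \ge\ \deg(Y\to P').\tag{5.1}
$$

Put $\Omega=H^1(P',\mathbb Z)\subset\Lambda\otimes\mathbb Q$, and rescale it as in Lemma 4. The curves $X_j$ and their maps to $P'$ form families over a finite cover of an open subset of $B^\circ$. The forms that they induce on $\Omega$ are thus invariant under a subgroup of finite index in $\Gamma$. By (J1) they equal $c_j\langle\,,\rangle$, and $c_j>0$ since $X_j\to P'$ is not constant. By (3.3) and (5.1),
$$
\deg(\widetilde W\to\mathcal P)\ \ge\ (\min_jc_j)^d\,\mathrm{Pf}(\Omega).\tag{5.2}
$$

**Step 3. Proof of (b).** Monodromy permutes the components of the fibre of $\bar Z$ and acts compatibly on their lattices $\Omega$. If the $\Gamma$-orbit of $\Omega$ has at least $2^e$ elements, then there are at least $2^e$ components. Each contributes at least one branch.

Otherwise $V\subset\Omega\subset\Lambda$ by Lemma 4, and every $c_j\ge2$ by Lemma 5. Then (5.2) and (3.2) give at least
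$$
2^d\,\mathrm{Pf}(\Omega)\ \ge\ 2^d\,\mathrm{Pf}(\Lambda)=2^e
$$
branches.

**Step 4. Proof of (c).** For a faithful separation, $\widetilde W\to Y$ is birational. So $Y$ maps to $\mathcal P$ itself, with the same degree as $\widetilde W$. Apply (3.3) and Lemma 5 to this map, with $\Omega=H^1(\mathcal P,\mathbb Z)=V$. The degree is at least $2^d\,\mathrm{Pf}(V)=2^{2d-e}$.

Together with section 3, this proves the theorem. ∎

## 6 Discussion

We have separated the classical magnet (2.1) for every involution of $\mathrm{sl}(n)$, with the fewest branches possible. The result holds for all admissible positions $z_j$, all orbits with distinct eigenvalues, and all admissible $\mu$.

For the reflection of [3], single-valued separation persists in every rank. For the outer reflections, the number of branches must grow exponentially with $N$. For example, the orthogonal SL(3) magnet has $d=3N-2$. Every separation of it has at least $2^{3N-3}$ branches, and every faithful one has at least $2^{3N-1}$.

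In type S the faithful variables (3.5) are optimal among all separations. In type O, the variables (3.4) save a factor $4^{\lfloor(n-1)/2\rfloor}$ by giving up faithfulness.

Degeneration has also been used to restrict curve classes on principally polarized abelian varieties [20]. Here one must in addition control all varieties isogenous to the torus, and this is the role of Lemma 4.

We have not treated the quantum outer magnet, degenerate spin orbits, or chains with $N\le4$.
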